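\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{onerelator}}
\newtheorem*{introB}{Corollary~\ref{decidable}}
\newtheorem*{introC}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\bs}{BS}

\begin{document}

\title{Residual finiteness of abelian hierarchies and one-relator groups}
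\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a one-relator group that is not relatively hyperbolic or, more generally, a canonical peripheral subgroup of a torsion-free one-relator group. Suppose that $D$ contains no $\bs(1,n)$ with $|n|\geq 2$. We prove that $D$ is residually finite if and only if its abelian subgroups carry a conjugation-invariant system of lattices, and that the existence of such a system is decidable. This also determines exactly which of these groups have separable cyclic subgroups. The result follows from a combination theorem for hierarchies of any length over virtually abelian subgroups. The main new tool is a construction of finite quotients of a graph of groups in which the orders of elliptic and hyperbolic elements are prescribed simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding which one-relator groups are residually finite goes back to the examples of Baumslag and Solitar \cite{bs62,meskin72} and of Baumslag \cite{baumslag69}. On the positive side, Borisov and Sapir settled ascending HNN-extensions of free groups \cite{borisov05}, Wise settled one-relator groups with torsion \cite{wise21}, and Linton settled those with negative immersions \cite{linton25}. Two recent preprints of OpenAI show that a one-relator group without Baumslag--Solitar subgroups is hyperbolic and virtually special \cite{openai1,openai2}.

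For the remaining groups, Kharlampovich and Miasnikov have shown that a torsion-free one-relator group $G$ is hyperbolic relative to a canonical finite family of subgroups carrying all of its Baumslag--Solitar subgroups \cite{km1}. We call these the \emph{peripheral subgroups} of $G$. If $G$ is not hyperbolic relative to any family of proper subgroups, then it is its own peripheral subgroup. In this article we study the finite quotients of the peripheral subgroups. These groups can have distorted cyclic subgroups and can fail to be residually finite even when they contain no $\bs(m,n)$ with $|m|\neq|n|$; see Example \ref{example}.

Call a subgroup \emph{flat} if it is finitely generated and virtually abelian. A flat $E$ determines a rational vector space $V_E=A\otimes\Q$, where $A\leq E$ is any free abelian subgroup of finite index.

\begin{definition}\label{scale}
A \emph{scale} on a group $G$ is a choice of a lattice $\Lambda_E\subset V_E$ of full rank for every flat $E\leq G$, such that $\Lambda_{E'}=\Lambda_E\cap V_{E'}$ whenever $E'\leq E$, and such that conjugation by any $g\in G$ takes $\Lambda_E$ to $\Lambda_{gEg^{-1}}$.
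\end{definition}

\begin{introA}
Let $D$ be a peripheral subgroup of a torsion-free one-relator group, or a torsion-free one-relator group in the class $\cH$ defined below. The following are equivalent:
\begin{enumerate}
\item Every cyclic subgroup of $D$ is separable.
\item $D$ is residually finite and contains no $\bs(1,n)$ with $|n|\geq2$.
\item $D$ has a scale.
\item Every product of two flats of $D$ is separable.
\end{enumerate}
\end{introA}

\begin{introB}
There is an algorithm that decides whether a given one-relator group $G$ has a scale. If it does not, then either $G$ is not residually finite or $G$ contains $\bs(1,n)$ for some $|n|\geq 2$. If it does, then $G$ is fully residually hyperbolic, and it is residually finite provided that it is not relatively hyperbolic.
\end{introB}

This falls short of deciding residual finiteness for all one-relator groups, in two respects. We do not treat groups containing $\bs(1,n)$ with $|n|\geq2$, and we do not show that residual finiteness passes from the peripheral subgroups to $G$. Both points are taken up in Section \ref{sec:main}.

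\subsection{Abelian hierarchies}

Let $\cH$ be the smallest class of groups such that:
\begin{enumerate}
\item flat groups and virtually compact special hyperbolic groups lie in $\cH$;
\item the fundamental group of a finite graph of groups with vertex groups in $\cH$ and flat edge groups lies in $\cH$.
\end{enumerate}
A finite derivation of $G$ by these rules is a \emph{hierarchy} for $G$, and the groups in (1) are its \emph{terminal groups}. Peripheral subgroups of one-relator groups lie in $\cH$ by \cite{km2}, and hyperbolic one-relator groups do so by \cite{openai2}. If $\langle x,y\mid R(x,y)\rangle$ lies in $\cH$ and $x,y$ have infinite order, then $\cH$ also contains the one-relator groups $\langle a,y\mid R(a^m,y)\rangle$, for $m\geq1$, and $\langle x,t\mid R(x,t^{-1}xt)\rangle$.

We say that $G$ is \emph{balanced} if every element that commensurates a flat $E$ acts on $V_E$ with finite order.

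\begin{introC}
Let $G\in\cH$ be balanced. The following are equivalent:
\begin{enumerate}
\item $G$ has a scale.
\item Every product of two flats of $G$ is separable.
\item Every flat of $G$ is separable.
\end{enumerate}
If the abelian subgroups of $G$ are finitely generated, these conditions hold if and only if $G$ is residually finite. Moreover, it is decidable from a hierarchy for $G$ whether they hold.
\end{introC}

The closest earlier results concern a single splitting. The method of choosing finite quotients of vertex groups that agree on edge groups is due to Baumslag \cite{baumslag63}, and Hempel applied it to $3$-manifolds using lattices in the boundary tori \cite{hempel87}. Wise treated graphs of free groups with cyclic edge groups, where he introduced balance and omnipotence \cite{wise00}. Hoda, Wise and Woodhouse characterised the residually finite tubular groups \cite{hww20}, and scales are a version of their regulating tuples. For hyperbolic groups, hierarchies of any length are handled by Wise's quasi-convex hierarchy theorem \cite{wise21}. Theorem \ref{main} assumes neither hyperbolicity nor acylindricity, and the groups it covers need not be virtually special.

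\subsection{Prescribing orders simultaneously}

Suppose that $H$ splits as a graph of groups and that the next step of the hierarchy conjugates an elliptic element $a\in H$ to a hyperbolic element $u\in H$. We then need finite quotients of $H$ in which $a$ and $u$ have the same order. Making the vertex groups of $H$ finite fixes the order of $a$ and produces a virtually free group. Omnipotence allows us to prescribe the order of $u$ in that group, but only among the multiples of a constant that depends on the order already given to $a$.

We avoid this circularity by showing that, in suitable virtually free quotients, the overlaps between translates of the axis of $u$ are bounded independently of the orders of the vertex groups. The required power of $u$ is then a small cancellation relator, and the theorems of Wise \cite{wise04} and Agol \cite{agol13} give the finite quotient. The use of cubulated quotients to control orders comes from Wise's special quotient theorem \cite{wise21}. Our contribution is the uniform bound, together with an induction hypothesis that reproduces it at each level.

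\begin{example}\label{example}
For $p,q\geq1$, Gardam and Woodhouse \cite{gardam19} considered the groups
\[
R_0=\langle x,y,t_0\mid x^2=y^2,\ t_0^{-1}x^{2q}t_0=x^{2p-1}y\rangle,
\]
which are one-relator groups on $x,t_0$. The vertex group is a Klein bottle group. It acts on the vector space with basis $z=x^2$, $w=x^{-1}y$ by the reflection $w\mapsto-w$. After rescaling, a scale gives an invariant lattice in which $qz$ and $pz+w$ are both primitive. This lattice contains $2pz$, so $q\mid 2p$. Conversely, if $q\mid2p$, then the lattice spanned by $qz$ and $pz+w$ is invariant and extends to a scale by Lemma \ref{orbalanced}. This agrees with the criterion of \cite{hww20} for the tubular subgroup of index two.

Now put $R_{k+1}=\langle R_k,t_{k+1}\mid t_{k+1}^{-1}xt_{k+1}=t_k\rangle$, a one-relator group on $x,t_{k+1}$. The axis of $t_k$ in the last splitting of $R_k$ has trivial pointwise stabiliser. By Lemma \ref{gluing}, its lattice may be chosen to match that of $x$. Hence $R_k$ has separable cyclic subgroups if and only if $q\mid2p$.
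\end{example}

\subsection{Outline of the article}

In Section \ref{sec:flats} we extract lattices from finite quotients and formulate the induction hypothesis. In Section \ref{sec:trees} we describe the scales on a graph of groups and reduce their existence to a finite problem. Sections \ref{sec:reductions} and \ref{sec:sc} prove the two halves of the inductive step. Section \ref{sec:algorithm} contains the algorithm, and the main results are assembled in Section \ref{sec:main}.

\section{Flats and scales}\label{sec:flats}

One-relator groups are always finitely generated. A subset of a group is \emph{separable} if it is closed in the profinite topology. The trivial subgroup counts as both cyclic and flat. A statement holds for \emph{sufficiently divisible} $M$ if it holds for all positive multiples of some positive integer.

Let $\Lambda$ be a scale on $G$, let $E$ be a flat and let $A\leq E$ be free abelian of finite index. For sufficiently divisible $M$, the lattice $M\Lambda_E$ lies in $A$. We denote this subgroup of $E$ by $E[M]$. Two choices of $A$ give the same subgroup for sufficiently divisible $M$. Given finitely many flats $E'\leq E$ and elements $g$, for sufficiently divisible $M$ we have
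\begin{equation}\label{identities}
E[M]\lhd E,\qquad E'\cap E[M]=E'[M],\qquad gE[M]g^{-1}=(gEg^{-1})[M].
\end{equation}

\subsection{Diagrams}

A \emph{diagram} in $G$ is a finite set of flats together with finitely many \emph{arrows} $(E,g,E')$, where $E,E'$ belong to the set and $gEg^{-1}\leq E'$. We write $g\colon V_E\to V_{E'}$ for the induced injection. A \emph{solution} is a choice of a lattice $\Lambda_E\subset V_E$ for each flat of the diagram such that $g\Lambda_E=\Lambda_{E'}\cap gV_E$ for each arrow. A scale gives a solution of every diagram.

\begin{lemma}\label{necessity}
Suppose that $G$ is residually finite and that the profinite closure in $G$ of every flat is finitely generated. Then every diagram in $G$ has a solution.
\end{lemma}

\begin{proof}
The closure of an abelian subgroup is abelian, so the closure of a flat is a flat. Replacing each flat by its closure gives a new diagram, whose solutions restrict to solutions of the old one. We may thus assume that each flat $E$ of the diagram is separable and has a separable abelian subgroup $A_E$ of finite index.

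If $B$ is separable and has finite index in $R\leq G$, then some finite index subgroup $G_0\lhd G$ satisfies $G_0\cap R\leq B$. Choose one $G_0$ that works for all of the following pairs $B\leq R$:
\begin{enumerate}
\item $A_E\leq E$;
\item the trivial subgroup in the torsion subgroup of $A_E$;
\item for each arrow $(E,g,E')$, the subgroup $B=gEg^{-1}\cap A_{E'}$ in the group $R$ of those elements of $A_{E'}$ that have a positive power in $B$.
\end{enumerate}
Then $\Lambda_E=G_0\cap E$ is free abelian of finite index in $E$, and so is a lattice in $V_E$. For an arrow as in (3), we have $\Lambda_{E'}\cap gV_E=G_0\cap R=G_0\cap B=g\Lambda_E$.
\end{proof}

\subsection{Realised scales}

\begin{definition}
A scale $\Lambda$ on $G$ is \emph{realised} if the following hold.
\begin{enumerate}
\item[(R1)] Every product $EE'$ of two flats is separable.
\item[(R2)] For every finite set $\cE$ of flats there is a constant $c$ such that, for sufficiently divisible $M$, there is a homomorphism $\rho$ from $G$ to a finite group satisfying
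\[
E\cap\ker\rho=E[M],\qquad [\rho(E)\cap\rho(E'):\rho(E\cap E')]\leq c\qquad\text{for all }E,E'\in\cE.
\]
\end{enumerate}
\end{definition}

It is essential that $c$ does not depend on $M$. One cannot take $c=1$, even in $\Z^2$. The second part of the next lemma is a form of the intersection property studied by Wilson and Zalesskii \cite{wilson98}.

\begin{lemma}\label{intersection}
Let $\Lambda$ be a realised scale on $G$ and let $K\lhd G$ have finite index.
\begin{enumerate}
\item In (R2) we may require that $\ker\rho\leq K$, without changing $c$.
\item For any flats $E,E'$, there is a finite index subgroup $K'\lhd G$ with $EK'\cap E'K'\subset(E\cap E')K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $M$ such that $E[M]\leq K$ for all $E\in\cE$, and let $\rho'$ be the product of $\rho$ with $G\to G/K$. The projection $\rho'(E)\to\rho(E)$ is an isomorphism for each $E\in\cE$, so $\rho'$ satisfies both conditions.

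For (2), denote closures in the profinite completion $\widehat G$ by a bar. By compactness, it suffices to show that $\overline E\cap\overline{E'}=\overline W$, where $W=E\cap E'$. Suppose first that $E$ is abelian. By (1), $\overline W$ has index at most $c$ in $\overline E\cap\overline{E'}$. Every subgroup of $E$ is separable in $G$, so $\overline E/\overline W$ is the profinite completion of $E/W$. Its torsion subgroup is that of $E/W$. Thus $\overline E\cap\overline{E'}=(E\cap\overline{E'})\overline W=\overline W$, as $E'$ is separable.

In general, take abelian subgroups $A\leq E$ and $A'\leq E'$ of finite index, and let $x\in e\overline A\cap e'\overline{A'}$ with $e\in E$ and $e'\in E'$. Then $e^{-1}e'$ lies in the closure of $AA'$, and hence in $AA'$. So there is an element $w\in eA\cap e'A'\subset W$. Now $w^{-1}x\in\overline A\cap\overline{A'}\subset\overline W$.
\end{proof}

\begin{lemma}\label{flatcase}
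Every scale on a flat group $G$ is realised, and in (R2) one may take $\rho$ to be the map $G\to G/G[M]$.
\end{lemma}

\begin{proof}
Fix $M_1$ sufficiently divisible and put $Z=G[M_1]$, $A=E\cap Z$ and $A'=E'\cap Z$. The set $EE'$ is a finite union of two-sided translates of the subgroup $AA'$, and all subgroups of $G$ are separable. This gives (R1). The first condition in (R2) is \eqref{identities}.

For the second, it suffices to treat the pair $A,A'$. Write $Z$ additively, put $k=M/M_1$, and let $R/(A+A')$ be the torsion subgroup of $Z/(A+A')$. If $a-a'=kz$ with $a\in A$, $a'\in A'$ and $z\in Z$, then $z\in R$. If moreover $z=b-b'$ with $b\in A$ and $b'\in A'$, then $a-kb\in A\cap A'$. So the index in question is at most $[R:A+A']$.
\end{proof}

\begin{lemma}\label{hypcase}
Every scale on a virtually compact special hyperbolic group $G$ is realised.
\end{lemma}

\begin{proof}
Flats in $G$ are finite or two-ended, and so are quasi-convex. Quasi-convex subgroups of $G$ are separable \cite{haglund08}, and hence so are their products \cite{minasyan06}. This is (R1).

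Let $P_1,\ldots,P_r$ represent the conjugacy classes of the maximal two-ended subgroups that contain the infinite members of $\cE$. They form an almost malnormal quasi-convex family. Let $\bar G$ be the quotient of $G$ by the normal closure of the subgroups $P_i[M]$. For sufficiently divisible $M$, the following hold.
\begin{enumerate}
\item The groups $P_i/P_i[M]$ and the finite members of $\cE$ embed in $\bar G$ \cite[Theorem 1.1]{osin07}.
\item $\bar G$ is hyperbolic and virtually special, by the malnormal special quotient theorem \cite{wise21}, \cite[Corollary 2.8]{agm16}.
\item There is a constant $c$, independent of $M$, such that $|\bar P_i\cap g\bar P_jg^{-1}|\leq c$ unless $i=j$ and $g\in\bar P_i$ \cite[Section 3]{groves18}.
\end{enumerate}
Since $P_i$ is separable, any given element outside $P_i$ stays outside $\bar P_i$ for sufficiently divisible $M$. So the index bound in (R2) holds in $\bar G$ by (3) when $E,E'$ lie in distinct maximal two-ended subgroups. It holds by Lemma \ref{flatcase} when they lie in the same one, and trivially when one of them is finite. By (2), some finite quotient of $\bar G$ is injective on the union of the finite images of the members of $\cE$.
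\end{proof}

\section{Scales on graphs of groups}\label{sec:trees}

Until Proposition \ref{diagram}, $G$ is a balanced group acting cocompactly and without inversions on a tree $T$, with flat edge stabilisers. We refer to \cite{serre03} for Bass--Serre theory. We write $|u|$ for translation length and $G_\sigma$ for the pointwise stabiliser of a finite segment $\sigma$. An \emph{axis} is the axis $L$ of a hyperbolic element. Its setwise and pointwise stabilisers are denoted by $G_L$ and $G_{(L)}$. A flat either fixes a vertex, or contains a hyperbolic element and preserves its axis. We call it \emph{elliptic} or \emph{hyperbolic} accordingly.

\begin{lemma}\label{axes}
Let $L$ and $L'$ be axes.
\begin{enumerate}
\item $G_L$ is flat, and $G_\sigma=G_{(L)}$ for every sufficiently long segment $\sigma\subset L$.
\item There is a constant $\ell$ such that, if $g\in G$ and $L\cap gL'$ has length at least $\ell$, then $gL'=L$.
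\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be the axes of $u$ and $u'$. Choose a segment $\sigma\subset L$ of positive length for which $\dim V_{G_\sigma}$ is least. The stabiliser of any segment of $L$ containing $\sigma$ and $u\sigma$ has finite index in both $G_\sigma$ and $G_{u\sigma}$, so $u$ commensurates $G_\sigma$. As $G$ is balanced, some $u^k$ with $k\geq1$ centralises an abelian subgroup $A$ of finite index in $G_\sigma$. Then $A$ fixes every $u^{kj}\sigma$, and so fixes $L$. Thus $G_{(L)}$ has finite index in $G_\sigma$, and the abelian group $\langle A,u^k\rangle$ has finite index in $G_L$. Some segment containing $\sigma$ has stabiliser exactly $G_{(L)}$, and (1) follows by translating it along $L$.

Suppose now that $L\cap gL'$ is longer than the length required in (1) by at least $|u||u'|$. For one choice of sign, $u^{\pm|u'|}(gu'g^{-1})^{|u|}$ fixes a segment of $L$ of the required length, and so lies in $G_{(L)}$. Hence a non-zero power of $gu'g^{-1}$ preserves $L$, and $gL'=L$.
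\end{proof}

Let each of $X,X'$ be a vertex or an axis, and suppose that they are not the same axis. Then $X\cap X'$ is finite. We define the \emph{gates} $x\in X$ and $x'\in X'$ as follows. If $X\cap X'$ is empty, they are the ends of the shortest path from $X$ to $X'$. Otherwise $x=x'$ is a vertex closest to the midpoint of $X\cap X'$. As there are no inversions, an element preserving $X$ and $X'$ fixes both gates.

A \emph{compatible family} is a $G$-equivariant choice of scales on the vertex stabilisers such that the two scales at the ends of each edge $e$ give the same lattice in $V_{G_e}$. It amounts to a choice of scales on the finitely many vertex groups of $G\backslash T$ that agree on the edge groups.

\begin{lemma}\label{gluing}
Every compatible family extends to a scale on $G$. The extensions are obtained by choosing, for one axis $L$ in each orbit, any $G_L$-invariant lattice in $V_{G_L}$ that meets $V_{G_{(L)}}$ in the lattice given by the family.
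\end{lemma}

\begin{proof}
An elliptic flat receives a lattice from each vertex that it fixes. Its fixed set is connected, so these lattices agree. The flat $G_L$ acts on $V_{G_L}$ through a finite group, preserving the hyperplane $V_{G_{(L)}}$ and its lattice. There is an invariant complementary line, so lattices as in the statement exist. Choose them and extend the choice equivariantly. Give a hyperbolic flat $E$ with axis $L$ the lattice $\Lambda_{G_L}\cap V_E$.

The only condition in Definition \ref{scale} that needs checking concerns an elliptic subgroup $E'\leq G_L$. It holds because $E'\cap G_{(L)}$ has index at most two in $E'$. Every extension clearly has this form.
\end{proof}

\begin{proposition}\label{diagram}
Let $G\in\cH$ be balanced and let $\cE$ be a finite set of flats. There is a diagram in $G$, containing $\cE$, each of whose solutions agrees on $\cE$ with a scale on $G$.
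\end{proposition}

\begin{proof}
We induct on a hierarchy. If $G$ is flat, use the inclusions $E\to G$ for $E\in\cE$ and the arrows $(G,g,G)$ for $g$ in a finite generating set. If $G$ is a hyperbolic group, a scale is an arbitrary choice of lattice for one maximal two-ended subgroup in each conjugacy class. Use one arrow from each infinite member of $\cE$ to the appropriate representative.

Otherwise let $T$ be the tree of the last splitting. Choose orbit representatives $L_1,\ldots,L_r$ for the axes of the hyperbolic members of $\cE$. Take the following arrows:
\begin{enumerate}
\item one from each hyperbolic member of $\cE$ into some $G_{L_i}$;
\item the inclusions $G_{(L_i)}\to G_{L_i}$, and $(G_{L_i},g,G_{L_i})$ for $g$ in a finite generating set of $G_{L_i}$;
\item one from each elliptic member of $\cE$, and from each $G_{(L_i)}$, onto a conjugate inside a vertex group of $G\backslash T$;
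\item for each edge of $G\backslash T$, the conjugation between the two images of its edge group.
\end{enumerate}
In each vertex group, add the diagram given by induction for the flats that occur there in (3) and (4). A solution of the resulting diagram yields a compatible family, and suitable lattices for the $L_i$. Lemma \ref{gluing} completes the proof.
\end{proof}

\section{Reductions and separability}\label{sec:reductions}

In this section and the next, $G$ and $T$ are as at the start of Section \ref{sec:trees}. In addition, $\Lambda$ is a scale on $G$ whose restriction to each vertex stabiliser is realised. Our aim is to show that $\Lambda$ is realised.

\subsection{Reductions}

A \emph{reduction} is an equivariant family of finite index subgroups $K_v\lhd G_v$ such that $K_v\cap G_e=K_{v'}\cap G_e$ whenever an edge $e$ joins $v$ to $v'$. Let $K\lhd G$ be the subgroup that they generate. Then $\Gamma=G/K$ is the fundamental group of a graph of finite groups with underlying graph $G\backslash T$, vertex groups $G_v/K_v$ and Bass--Serre tree $T/K$. We write $\pi$ for both quotient maps and for the reduction itself. We have $K\cap G_v=K_v$, and the stabilisers of $\pi(v)$ and $\pi(e)$ are $\pi(G_v)$ and $\pi(G_e)$. The kernel of a reduction $\pi_i$ is denoted by $K_i$.

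Apply (R2) in each vertex group to a set of flats containing the incident edge groups, using the same $M$ throughout. By \eqref{identities}, the kernels form a reduction. By Lemma \ref{intersection}(1), they may be chosen inside any given finite index subgroups of the vertex groups. The intersection of two reductions is a reduction. We say that a property holds for \emph{deep} reductions if it holds for all reductions contained in some fixed one.

Let $X\subset T$ be a subtree that is a finite union of segments and axes. Then $\pi$ is injective on $X$ for deep reductions. Indeed, edges at $v$ in different $G_v$-orbits are never identified, and $e$ is identified with $he$, for $h\in G_v$, only if $h\in K_vG_e$. Now $G_e$ is separable in $G_v$, and the pairs of adjacent edges of $X$ lie in finitely many $G$-orbits. So $\pi$ is locally injective on $X$, and a locally injective map of trees is injective.

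\begin{lemma}\label{segments}
Let $v,x,y$ be vertices of $T$, and let $E$ be either $G_v$ or a flat in $G_v$.
\begin{enumerate}
\item Fix a reduction $\pi_0$. For deep reductions $\pi$, every $a\in E$ with $\pi(ax)=\pi(x)$ lies in $(E\cap G_x)K_0$.
\item If $y\notin Ex$, then $\pi(y)\notin\pi(Ex)$ for deep reductions $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on $d(v,x)$, the case $x=v$ being clear. Let $e=[v,v']$ be the first edge of $[v,x]$, and put $E_1=E\cap G_e$. This is a flat in $G_{v'}$.

For (1), choose a reduction $\pi_1$ contained in $\pi_0$ that satisfies the conclusion for $E_1,v',x$. For deep $\pi$, the segment $[v,x]$ embeds, $K\leq K_1$, and $E\cap G_eK_v\subset E_1K_1$. The last inclusion is Lemma \ref{intersection}(2) when $E$ is flat, and is immediate when $E=G_v$. If $\pi(ax)=\pi(x)$, then $\pi(a)$ fixes $\pi(e)$. So $a\in a_1K_1$ for some $a_1\in E_1$. Then $\pi_1(a_1x)=\pi_1(x)$, whence $a_1$ and $a$ lie in $(E\cap G_x)K_0$.

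If the conclusion of (2) fails, then $\pi(y)\in\pi(Ex)$ for every reduction, since this property passes to larger kernels. Taking $\pi$ injective on $[v,x]\cup[v,y]$, we see that these segments have the same length. We also see that the first edge of $[v,y]$ is $he$, where $h\in G_v$ lies in $EG_eK_v$ for all deep reductions. The set $EG_e$ is separable in $G_v$, so $h\in EG_e$. After translating $y$ by an element of $E$, we may assume that $[v,y]$ also begins with $e$.

For deep $\pi$, an element $a\in E$ with $\pi(ax)=\pi(y)$ now fixes $\pi(v')$. By (1), it follows that $\pi_0(y)\in\pi_0(E_1x)$ for every reduction $\pi_0$. By induction $y\in E_1x$, a contradiction.
\end{proof}

Taking $E=G_v$ in (2) shows that two oriented segments in different $G$-orbits remain in different $\Gamma$-orbits for deep reductions.

\subsection{Products of flats}

\begin{proposition}\label{R1}
The scale $\Lambda$ satisfies (R1).
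\end{proposition}

\begin{proof}
Products of two finitely generated subgroups of a virtually free group are separable \cite{niblo92}. So $EE'$ is separable if every $g$ that lies in $EE'K$ for all reductions lies in $EE'$. Let $g$ be such an element.

Suppose first that $E\leq G_v$ and $E'\leq G_x$ are elliptic. By Lemma \ref{segments}(2), we have $gx\in Ex$, so we may assume that $g\in G_x$. If $\pi(g)=\pi(aa')$ with $a\in E$ and $a'\in E'$, then $\pi(ax)=\pi(x)$. By Lemma \ref{segments}(1), $g\in(E\cap G_x)E'K_0$ for every reduction $\pi_0$. The subgroups $K_0\cap G_x$ are cofinal in $G_x$, so (R1) for $G_x$ gives $g\in EE'$.

Suppose next that $E$ is hyperbolic, and that $E'$ is elliptic or has a different axis. Passing to finite index subgroups, we may assume that $E=\langle u\rangle\times A$ and $E'=A'\times\langle u'\rangle$. Here $A$ and $A'$ are elliptic, $u$ is hyperbolic, and $u'$ is hyperbolic or trivial. Fix a reduction $\pi_0$ that is injective on the convex hull of the axes involved. Then $\pi_0(E)\cap\pi_0(E')$ contains no hyperbolic element, and so is finite. Hence only finitely many pairs $(u^n,u'^{\,n'})$ satisfy
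\[
g\in u^nAA'u'^{\,n'}K_0.
\]
For each reduction contained in $\pi_0$, the corresponding set of pairs is a non-empty subset of this finite set, and it shrinks with the kernel. So one pair works for all reductions. The elliptic case gives $g\in u^nAA'u'^{\,n'}$. The case of elliptic $E$ and hyperbolic $E'$ follows by taking inverses.

In particular, every flat is separable. If $E$ and $E'$ have the same axis $L$, then $EE'$ is a finite union of two-sided translates of a subgroup of the flat $G_L$, and so is separable.
\end{proof}

\section{Small cancellation and finite quotients}\label{sec:sc}

\subsection{Small cancellation over a graph of finite groups}

The following theorem collects known results in the form that we need.

\begin{theorem}\label{sc}
There is a universal constant $C>12$ with the following property. Let $\Gamma$ act properly and cocompactly on a simplicial tree $Y$, and let $\cR$ be an invariant set of lines with finitely many orbits. For each $\lambda\in\cR$, let $N_\lambda\leq\Gamma$ be generated by a translation along $\lambda$ of length $|\lambda|$, with $N_{\gamma\lambda}=\gamma N_\lambda\gamma^{-1}$ for all $\gamma\in\Gamma$. Suppose that distinct lines of $\cR$ overlap in length at most $\ell$, where $\ell\geq1$, and that $|\lambda|\geq C\ell$ for all $\lambda$. Let $N$ be generated by the $N_\lambda$. Then:
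\begin{enumerate}
\item $N$ acts freely on $Y$, and the stabiliser of $\lambda$ in $N$ is $N_\lambda$.
\item For each $1\neq n\in N$ and each vertex $y$, the geodesic $[y,ny]$ meets some $\lambda\in\cR$ in length greater than $\frac34|\lambda|$.
\item $\Gamma/N$ is residually finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the geometric small cancellation theorem, applied to a rescaling of $Y$; see \cite[Section 6]{coulon14} or \cite[Section 5]{dgo17}. Form a complex $Z$ from the graph $Y/N$ by attaching a disc along $\lambda/N_\lambda$ for one $\lambda$ in each $N$-orbit. By (1), $Z$ is simply connected. A piece of $Z$ lifts to a segment in two distinct lines of $\cR$, so $Z$ is a $C'(1/12)$ complex. Part (2) is then Greendlinger's lemma \cite{mccammond02}.

The group $\Gamma/N$ acts properly and cocompactly on $Z$. It is therefore hyperbolic, and it acts properly and cocompactly on the CAT(0) cube complex dual to Wise's walls in $Z$ \cite{wise04}. It is virtually special by Agol's theorem \cite{agol13}, which gives (3).
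\end{proof}

\subsection{The uniform quotients}

\begin{proposition}\label{R2}
The scale $\Lambda$ satisfies (R2).
\end{proposition}

\begin{proof}
Let $\cE$ be a finite set of flats. Throughout, \emph{bounded} means bounded independently of $M$.

\smallskip\noindent\textbf{Step 1: the choice of reduction.}
For $E\in\cE$, let $X_E$ be a fixed vertex if $E$ is elliptic, and the axis of $E$ otherwise. Add to $\cE$ the stabiliser $G_L$ of each such axis. Let $\cL$ be the set of all translates of these axes. By Lemma \ref{axes}, there is an $\ell_0\geq1$ such that distinct lines of $\cL$ overlap in length less than $\ell_0$.

Fix $M_1$ such that, for each of the finitely many axes $L=X_E$, we have
\[
G_L[M_1]=\langle w_L\rangle\times G_{(L)}[M_1]
\]
for some hyperbolic $w_L$. Choose a segment $\sigma_L\subset L$ of length at least $|w_L|$ with $G_{\sigma_L}=G_{(L)}$. Let $S$ be a finite subtree containing an edge from each orbit, the segments $\sigma_L$, the vertices among the $X_E$, and the gates of all pairs $X_E,X_{E'}$. Consider the intersections of members of $\cE$ and of stabilisers of vertices and edges of $S$. Let $\cF$ be the finite set of those that are flat and fix a vertex of $S$.

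By Proposition \ref{R1}, there is a finite index subgroup $G_0\lhd G$ that meets every edge stabiliser in an abelian group. By Section \ref{sec:reductions}, deep reductions have the following properties.
\begin{enumerate}
\item[(a)] $\pi$ is injective on $S\cup\bigcup_EX_E$, and $K\leq G_0$.
\item[(b)] If two oriented segments of length $\ell_0$ in lines of $\cL$ have the same image under $\pi$, then they lie in the same $G$-orbit.
\item[(c)] The pointwise stabiliser of $\pi(\sigma_L)$ lies in $\pi(G_{(L)}G_0)$.
\end{enumerate}
For (b), note that there are only finitely many orbits of such segments. For (c), apply Lemma \ref{segments}(1) to the ends of $\sigma_L$ and the reduction $\{G_0\cap G_v\}$.

For each $v\in S$, conjugate the members of $\cF$ lying in $G_v$, all by the same element, into the corresponding vertex group of $G\backslash T$. Apply (R2) and Lemma \ref{intersection}(1) in those vertex groups. We obtain a constant $c$ and, for each sufficiently divisible $M$, a reduction $\pi\colon G\to\Gamma$ satisfying (a)--(c) and the following.
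\begin{enumerate}
\item[(d)] $F\cap K=F[M]$ for all $F\in\cF$.
\item[(e)] $[\pi(F)\cap\pi(F'):\pi(F\cap F')]\leq c$ whenever $F,F'\in\cF$ fix a common vertex of $S$.
\end{enumerate}

\smallskip\noindent\textbf{Step 2: elliptic intersections.}
Let $F\in\cF$ fix $v\in S$, and let $x\in S$. By (a), an element of $\pi(F)$ fixing $\pi(x)$ lies in $\pi(G_e)$ for every edge $e$ of $[v,x]$. Applying (e) at each edge in turn, we find that $\pi(F\cap G_x)$ has index at most $c^{\,d(v,x)}$ in $\pi(F)\cap\pi(G_x)$. One more application of (e) gives
\begin{equation}\label{elliptic}
[\pi(F)\cap\pi(F'):\pi(F\cap F')]\text{ is bounded for all }F,F'\in\cF.
\end{equation}
Taking $F$ and $F'$ to be the stabilisers of the first and last edges of $\sigma_L$, we see that $\pi(G_{(L)})$ has index at most some constant $c_1$ in the pointwise stabiliser of $\pi(\sigma_L)$.

\smallskip\noindent\textbf{Step 3: overlaps.}
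Let $L=X_E$ be an axis and put $w=w_L$ and $\sigma=\sigma_L$. Let $\Gamma_k$ be the pointwise stabiliser of the segment $\pi(\sigma\cup w\sigma\cup\cdots\cup w^k\sigma)$. These groups decrease and all contain $\pi(G_{(L)})$. So for some $k\leq c_1$ we have
\[
\Gamma_k=\Gamma_{k+1}=\Gamma_k\cap\pi(w)\Gamma_k\pi(w)^{-1}.
\]
As $\Gamma_k$ is finite, it is normalised by $\pi(w)$, and hence fixes $\pi(L)$. Write $\Phi_L$ for the pointwise stabiliser of $\pi(L)$. We have found a bounded $\ell\geq\ell_0$ such that, for every $L\in\cL$, any element fixing a segment of $\pi(L)$ of length $\ell$ lies in $\Phi_L$.

Suppose that $L,L'\in\cL$ and that $\pi(L)\cap\pi(L')$ has length at least $\ell$. Take segments $\tau\subset L$ and $\tau'\subset L'$ of length $\ell_0$ with the same image. By (b), there is a $g\in G$ with $g\tau'=\tau$, respecting orientations. By the choice of $\ell_0$, we have $gL'=L$. The isometry $\pi(g)$ takes $\pi(L')$ to $\pi(L)$ and fixes $\pi(\tau)$, so it fixes all of $\pi(L)\cap\pi(L')$. Therefore
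\begin{equation}\label{overlap}
gL'=L,\qquad\pi(g)\in\Phi_L,\qquad\pi(L')=\pi(L).
\end{equation}
In particular, distinct lines of $\cR=\{\pi(L)\mid L\in\cL\}$ overlap in length less than $\ell$.

\smallskip\noindent\textbf{Step 4: the relators.}
Using \eqref{identities}, define $G_L[M]$ equivariantly for all $L\in\cL$, and put $N_L=\pi(G_L[M])$. For $L=X_E$, property (d) shows that $N_L$ is generated by $\pi(w_L)^{M/M_1}$. We claim that $\Phi_L$ normalises $N_L$ for sufficiently divisible $M$.

Put $\Psi=\Phi_L\cap\pi(G_0)$. If $e$ is an edge of $L$, then $\Psi\leq\pi(G_e\cap G_0)$, since $K\leq G_0$. So $\Psi$ is abelian. By (c), we have $\Phi_L=\pi(G_{(L)})\Psi$, and the first factor normalises $N_L$. Conjugation by $\pi(w_L)$ is an automorphism $\alpha$ of $\Psi$. It fixes the subgroup $B=\pi(G_{(L)}[M_1]\cap G_0)$ pointwise, and $[\Psi:B]$ is at most some constant $c_2$ by Step 2.

The automorphism $\beta=\alpha^{c_2!}$ acts trivially on both $B$ and $\Psi/B$. Hence $\delta(y)=\beta(y)y^{-1}$ defines a homomorphism $\Psi/B\to B$, and $\beta^j(y)=\delta(y)^jy$. So $\beta^{c_2!}=1$. When $(c_2!)^2$ divides $M/M_1$, the group $\Psi$ therefore centralises $N_L$. This proves the claim.

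By the claim and \eqref{overlap}, $N_L$ depends only on the line $\pi(L)$. The translation lengths of the generators of the $N_L$ are proportional to $M$, while $\ell$ is bounded. So Theorem \ref{sc} applies to $T/K$ and $\cR$ for sufficiently divisible $M$. Let $\rho\colon G\to\Gamma/N$ be the resulting map.

\smallskip\noindent\textbf{Step 5: kernels and intersections.}
If $E\in\cE$ is elliptic, then $E\cap\ker\rho=E\cap K=E[M]$, because $N$ acts freely. If $L=X_E$ is an axis, then $K\cap G_L=G_{(L)}[M]$ by (a) and (d), and $\pi(G_L)\cap N=N_L$. So $G_L\cap\ker\rho=G_L[M]$, and hence $E\cap\ker\rho=E[M]$.

Now let $E,E'\in\cE$. If they are hyperbolic with the same axis $L$, the index bound follows from Lemma \ref{flatcase} applied to $G_L$. Otherwise put $P=E$ if $E$ is elliptic and $P=G_L$ if $E$ has axis $L$. Define $P'$ similarly, and let $x,x'$ be the gates of $X_E,X_{E'}$. We first show that
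\begin{equation}\label{lift}
\rho(P)\cap\rho(P')\text{ is the image of }\pi(P)\cap\pi(P').
\end{equation}

Suppose that $\rho(a)=\rho(a')$ with $a\in P$ and $a'\in P'$. If $P=G_L$, multiply $a$ by an element of $G_L[M]$ so that $d(x,ax)\leq\frac12|\pi(L)|$. If $P$ is elliptic, then $ax=x$. Do the same for $a'$, and write $\pi(a)=n\pi(a')$ with $n\in N$. The geodesic from $\pi(a'x')$ to $n\pi(a'x')=\pi(ax')$ lies in the image of
\[
[a'x',x']\cup[x',x]\cup[x,ax]\cup[ax,ax'].
\]
By (a), a line $\lambda\in\cR$ cannot equal both $\pi(X_E)$ and $\pi(X_{E'})$. So it meets this geodesic in length at most $\frac12|\lambda|+2\ell+2d(x,x')$. For large $M$ this is less than $\frac34|\lambda|$, and Theorem \ref{sc}(2) gives $n=1$. This proves \eqref{lift}.

By (a), the group $\pi(P)\cap\pi(P')$ fixes $\pi(x)$ and $\pi(x')$, and so equals $\pi(P\cap G_x)\cap\pi(P'\cap G_{x'})$. By \eqref{elliptic} and \eqref{lift}, the image of $W=P\cap P'$ has bounded index in $\rho(P)\cap\rho(P')$. Apply Lemma \ref{flatcase} in $P$ to the pair $E,W$, and then in $P'$ to the pair $E\cap W,E'$. It follows that $\rho(E\cap E')$ has bounded index in $\rho(E)\cap\rho(E')$.

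Finally, by Theorem \ref{sc}(3), we may compose $\rho$ with a map to a finite group that is injective on the finite set $\bigcup_{E\in\cE}\rho(E)$.
\end{proof}

\begin{corollary}\label{realised}
Every scale on a balanced group in $\cH$ is realised.
\end{corollary}

\begin{proof}
Subgroups of balanced groups are balanced, and scales restrict to subgroups. Induct on a hierarchy, using Lemmas \ref{flatcase} and \ref{hypcase} and Propositions \ref{R1} and \ref{R2}.
\end{proof}

\section{Deciding whether a scale exists}\label{sec:algorithm}

A hierarchy is given by finite presentations of its groups and by its edge maps. Flats are given by finite generating sets.

\begin{lemma}\label{effective}
Given a hierarchy for a balanced group $G\in\cH$ that has a scale, one can:
\begin{enumerate}
\item decide membership in a product of two flats;
\item compute a presentation of a flat, and the intersection of two flats;
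\item compute the diagram of Proposition \ref{diagram}.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is finitely presented and $EE'$ is separable by Corollary \ref{realised}. For (1), enumerate $EE'$ and the finite quotients of $G$ in parallel.

We prove (2) and (3) by induction. For flat terminal groups see \cite{bcrs91}. In a hyperbolic terminal group the flats are quasi-convex, so one can compute their intersections, their commensurators and the conjugacies between these \cite{kmw17}.

Now let $G$ act on the tree $T$ of its last splitting. By (1), we can compute geodesics in $T$, and so find a fixed vertex or the axis of a flat. Given a flat $E\leq G_v$, we compute $E\cap G_x$ by intersecting with the edge groups along $[v,x]$, one vertex group at a time. This gives (2) for elliptic flats. We can also decide whether two oriented segments lie in the same orbit, and find an element taking one to the other. Indeed, once initial subsegments have been matched, matching the next edge is a membership problem in a double coset of two flats.

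Let $L$ be the axis of $u$, and let $x\in L$. Compute $G_{[x,u^kx]}$ for $k=1,2,\ldots$ until it is normalised by $u$. This happens by Lemma \ref{axes}, and the resulting group is $G_{(L)}$. We then know the constants in both parts of that lemma. By part (2) of it, finitely many orbit tests on segments decide whether two axes lie in the same orbit, and provide generators for $G_L$ modulo $\langle u\rangle G_{(L)}$. We obtain a presentation of $G_L$ as an extension of $G_{(L)}$ by an infinite cyclic or dihedral group, and so can compute with its subgroups.

The intersection of two flats that do not share an axis fixes their gates, which reduces it to the elliptic case. This proves (2), and we have found all the data used in Proposition \ref{diagram}.
\end{proof}

\begin{proposition}\label{algorithm}
Suppose that we are given a finite graph of groups with flat edge groups, together with hierarchies for its vertex groups. Suppose that the vertex groups are balanced and have scales. Then one can decide whether they have scales that agree on the edge groups.
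\end{proposition}

\begin{proof}
In each vertex group, compute the diagram of Proposition \ref{diagram} for the incident edge groups. Join these diagrams by the edge identifications. The required scales exist if and only if the resulting system has a solution.

The system consists of finitely many injective linear maps between rational vector spaces with chosen bases. A lattice is determined by its $p$-adic completions, which may be chosen freely provided that almost all are standard. So the system may be solved one prime at a time. The standard lattices solve it at every prime $p$ for which all the matrices are $p$-integral and injective modulo $p$. This leaves a computable finite set of primes. At each of them, solvability is a first-order sentence about the valued field $\Q_p$, and so is decidable \cite{ax66}.
\end{proof}

\section{Main results and further questions}\label{sec:main}

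\begin{theorem}\label{main}
Let $G\in\cH$ be balanced. The following are equivalent:
\begin{enumerate}
\item $G$ has a scale.
\item Every product of two flats of $G$ is separable.
\item Every flat of $G$ is separable.
\end{enumerate}
If the abelian subgroups of $G$ are finitely generated, these conditions hold if and only if $G$ is residually finite. Moreover, it is decidable from a hierarchy for $G$ whether they hold.
\end{theorem}

\begin{proof}
Corollary \ref{realised} shows that (1) implies (2). Clearly (2) implies (3), and (3) implies residual finiteness. The hypotheses of Lemma \ref{necessity} hold under (3). They also hold if $G$ is residually finite and its abelian subgroups are finitely generated. In either case every diagram has a solution, so $G$ has a scale by Proposition \ref{diagram}.

To decide (1), work upwards through the hierarchy. Terminal groups have scales. If a vertex group has none, then neither does $G$. If all the vertex groups of a splitting have scales, then Proposition \ref{algorithm} and Lemma \ref{gluing} decide whether its fundamental group has one.
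\end{proof}

We use the following results of Kharlampovich and Miasnikov. Part (1) is \cite[Theorem A]{km1} together with \cite[Theorem 1.1]{km2}. Part (2) is the hierarchy of \cite[Sections 3--5]{km2}; the bounds on fixed sets are in Lemma 3.2 and the proof of Theorem 4.1 there. Part (3) is \cite[Lemma 3.1]{km2}.

\begin{theorem}\label{km}
Let $G$ be a torsion-free one-relator group.
\begin{enumerate}
\item $G$ is hyperbolic relative to its peripheral subgroups, and finite presentations for these can be computed. If $G$ is not hyperbolic relative to any family of proper subgroups, then it is its own peripheral subgroup.
\item Each peripheral subgroup is obtained from generalised Baumslag--Solitar groups by finitely many iterations of finite graphs of groups, with edge groups isomorphic to $\Z$, $\Z^2$ or the Klein bottle group. In each of the Bass--Serre trees, the fixed set of a non-trivial element is bounded.
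\item The commensurator of a subgroup of $G$ isomorphic to $\Z^2$ is virtually $\Z^2$.
\end{enumerate}
\end{theorem}

Call a relation $ga^mg^{-1}=a^n$ \emph{unbalanced} if $a\neq1$, $mn\neq0$ and $|m|\neq|n|$.

\begin{lemma}\label{orbalanced}
Let $H$ be a subgroup of a torsion-free one-relator group. Then $H$ is balanced if and only if it satisfies no unbalanced relation. This is the case if $H$ has a scale. If $H$ splits as a finite graph of groups with flat edge groups that admits a compatible family, then $H$ is balanced and has a scale.
\end{lemma}

\begin{proof}
The group $H$ has cohomological dimension at most two, so its flats have rank at most two. The first assertion now follows from Theorem \ref{km}(3). In an unbalanced relation, $g$ acts on $V_{\langle a\rangle}$ by $n/m$, and so preserves no lattice. This gives the second assertion. Comparing translation lengths shows that $a$ is elliptic in every splitting, so a compatible family also excludes unbalanced relations. It then extends to a scale by Lemma \ref{gluing}.
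\end{proof}

\begin{theorem}\label{onerelator}
Let $D$ be a peripheral subgroup of a torsion-free one-relator group, or a torsion-free one-relator group in the class $\cH$. The following are equivalent:
\begin{enumerate}
\item Every cyclic subgroup of $D$ is separable.
\item $D$ is residually finite and contains no $\bs(1,n)$ with $|n|\geq2$.
\item $D$ has a scale.
\item Every product of two flats of $D$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $D\in\cH$, by Theorem \ref{km}(2) or by assumption. Lemma \ref{orbalanced} and Theorem \ref{main} show that (3) implies (4), and clearly (4) implies (1). The base cyclic subgroup of $\bs(1,n)$ is not separable when $|n|\geq2$, so (1) implies (2).

Assume (2). A residually finite generalised Baumslag--Solitar group is either some $\bs(1,n)$ or is virtually the direct product of a free group with $\Z$ \cite[Corollary 7.7]{levitt15}. So every generalised Baumslag--Solitar subgroup of $D$ is virtually such a product. If $a,g\in D$ satisfied an unbalanced relation, then $\langle a,g\rangle$ would have cohomological dimension two and would commensurate $\langle a\rangle$. It would then be a generalised Baumslag--Solitar group by Kropholler's theorem \cite{kropholler90}, which is impossible. Hence $D$ is balanced.

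Let $B\leq D$ be abelian and not cyclic. If $D$ is a one-relator group, then $B$ is conjugate into a peripheral subgroup. So we may assume that $D$ is peripheral. Consider a tree from Theorem \ref{km}(2) on which $B$ acts. If $B$ contained a hyperbolic element, it would act faithfully by translations on its axis, and so would be cyclic. Thus $B$ preserves the non-empty bounded fixed set of one of its non-trivial elements, and fixes a vertex. Descending the hierarchy, we find that $B$ lies in a generalised Baumslag--Solitar subgroup, and so is finitely generated. Theorem \ref{main} now gives (3).
\end{proof}

\begin{corollary}\label{decidable}
There is an algorithm that decides whether a given one-relator group $G$ has a scale. If it does not, then either $G$ is not residually finite or $G$ contains $\bs(1,n)$ for some $|n|\geq 2$. If it does, then $G$ is fully residually hyperbolic, and it is residually finite provided that it is not relatively hyperbolic.
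\end{corollary}

\begin{proof}
If the relator is a proper power, then $G$ is hyperbolic, and so has a scale. Suppose that $G$ is torsion-free. The conjugates of the peripheral subgroups and the maximal loxodromic cyclic subgroups form a malnormal family, and every non-trivial flat lies in exactly one of its members. So $G$ has a scale if and only if each peripheral subgroup does. If they all do, then they are residually finite by Theorem \ref{onerelator}. Filling them along deep finite index subgroups gives hyperbolic quotients of $G$ that are injective on any given finite set \cite{osin07}. The other assertions about residual finiteness follow directly from Theorem \ref{onerelator}.

It remains to decide whether a peripheral subgroup $D$ has a scale. First note that one can decide whether two commuting elements of $G$ generate $\Z^2$. To do so, use the Magnus--Moldavanskii hierarchy, in which membership in the edge groups is decidable \cite[Chapter IV.5]{lyndon01}. If both elements are elliptic, then they fix a common vertex and we descend. Otherwise the Euclidean algorithm replaces them by a hyperbolic element and an elliptic one, and these generate $\Z^2$ exactly when the latter is non-trivial. So one can decide whether a homomorphism to $G$ from $\Z$, $\Z^2$ or the Klein bottle group is injective.

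Now enumerate formal hierarchies whose edge and terminal groups are of these three types, with edge maps not assumed injective, together with isomorphisms from the resulting finitely presented group to $D$. Stop when every edge group maps injectively to $G$. Then we have a genuine hierarchy for $D$, and the search ends by Theorem \ref{km}(2).

Work upwards through this hierarchy using Proposition \ref{algorithm}. If a splitting has no compatible family, then $D$ has no scale. If it has one, then its fundamental group is balanced and has a scale by Lemma \ref{orbalanced}, so we may continue.
\end{proof}

A positive answer to the next question would complete the classification of the residually finite one-relator groups that contain no $\bs(1,n)$ with $|n|\geq2$. For hyperbolic groups it is answered by \cite{openai2}. A counterexample would have hyperbolic Dehn fillings that are not residually finite.

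\begin{question}
Is every one-relator group with a scale residually finite?
\end{question}

In a finite quotient of $\bs(1,n)$, the base generator has order coprime to $n$. Our construction requires orders to be sufficiently divisible, notably in Step 4 of Proposition \ref{R2}, and so does not apply.

\begin{problem}
Characterise the residually finite peripheral subgroups that contain $\bs(1,n)$ for some $|n|\geq2$.
\end{problem}

\end{document}
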